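\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\err}{\mathrm{e}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Unif}{\mathrm{Unif}}
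\newcommand{\tn}[1]{|#1|_{\TT}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Length Generalization by Sampling:\\ Optimal Rates for Causal Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Language models are trained on contexts of bounded length and then run on longer ones. If two causal transformers agree on all sequences of at most $n$ tokens, how far apart can they be on longer sequences? Can a long text be replaced by a short one on which a transformer gives nearly the same output? We answer both questions for softmax transformers of any depth with bounded logits and Lipschitz layers, allowing rotary position embeddings (RoPE), sliding windows, and ALiBi. Up to logarithmic factors, the optimal width-free rate for both problems is $n^{-1/3}+\rho_n(\omega)$, where $\rho_n(\omega)$ is an explicit Diophantine quantity that measures the slow beats among the rotary frequencies $\omega$. This holds for every choice of frequencies. The rate is attained by a block sampling map that depends on neither the text nor the weights, and no sketch or learning algorithm can improve on it. With $m\geq2$ generic frequencies the rate is $n^{-1/(m+1)+o(1)}$, so RoPE suffers from a curse of dimensionality in the training length. We also prove that the curse disappears when the frequencies share a short period, or when short training sequences are allowed to skip positions.
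\end{abstract}

\section{Introduction}\label{sec:intro}

A transformer has finitely many parameters but accepts sequences of every length, and it is often evaluated on inputs longer than any it saw in training. Experiments show that the outcome depends strongly on how positions are encoded~\cite{alibi,kazemnejad,ruoss}. The underlying quantitative problem is to determine how much the values of a transformer on short sequences reveal about its values on long ones, and how the answer depends on the positional encoding.

Levin and Chandrasekaran~\cite{LC} approach problems of this kind through sampling. If every large input has a small random sample on which all models in a class take nearly the same value as on the input itself, then two models that agree on small inputs nearly agree everywhere. They obtain the rate $n^{-1/2}$ for permutation-invariant transformers, and they ask whether some notion of sampling can do the same for natural language, where order matters. Three features of a language model stand in the way. The causal mask makes every prefix of the input relevant. Local heads detect the places where the text has been cut. Rotary embeddings attach to each position a point on a high-dimensional torus, and this point changes when tokens are deleted.

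In this paper we construct a sampling map that handles all three features at any depth, and we prove that its rate is optimal up to logarithmic factors.

\subsection{Our Contributions}

\subsubsection*{Formalizing Length Generalization (Section~\ref{sec:setup})}

Let $\Theta$ be a finite vocabulary, let $\Omega_{\leq n}$ be the set of nonempty sequences of at most $n$ tokens, and let $\Omega=\bigcup_n\Omega_{\leq n}$. Following~\cite{LC}, write $\err_n(T,\widehat T)=\sup_{x\in\Omega_{\leq n}}\|T(x)-\widehat T(x)\|$ and $\err_\infty=\sup_n\err_n$. We consider the class $\cT$ of causal transformers with $L$ layers, $H$ heads per layer, width $d$, and rotary frequencies $\omega\in\RR^m$, whose logits and Lipschitz constants are at most $\Lambda$. Frequencies are measured in turns per token. A head is \emph{global} if its positional bias is asymptotically uniform over the context, as in full attention. The object of study is the \emph{generalization gap}
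\begin{equation*}
\gap_n=\sup_{T,\widehat T\in\cT}\big[\err_\infty(T,\widehat T)-\err_n(T,\widehat T)\big].
\end{equation*}

The frequencies enter through one number. For $k\in\ZZ^m$, let $\tn{k\cdot\omega}$ be the distance from $k\cdot\omega$ to the nearest integer. If this distance is nonzero, we say that $k$ is a \emph{beat} of order $\|k\|_\infty$ and period $1/\tn{k\cdot\omega}$. Define
\begin{equation}\label{eq:rho}
\rho_n(\omega)=\max_{k\in\ZZ^m:\ k\cdot\omega\notin\ZZ}\ \frac{1}{\|k\|_\infty+n\tn{k\cdot\omega}},
\end{equation}
with $\rho_n(\omega)=0$ if there are no beats. Thus $\rho_n(\omega)$ is large when some beat of low order completes few periods in $n$ tokens.

\subsubsection*{Rates for Block Sampling (Section~\ref{sec:upper})}

Our sampling map $\sS_n\colon\Omega\to\Omega_{\leq n}$ concatenates contiguous excerpts of its input. Each excerpt is drawn from a place where the relative position in the text and all the rotary phases nearly match those of its destination.

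\begin{theorem}[informal, see Theorem~\ref{thm:upper}]\label{thm:intro_upper}
For every $\omega$, every $T\in\cT$, and every sequence $x$ of any length,
\begin{equation*}
\EE\|T(x)-T(\sS_n(x))\|\leq \widetilde O\big(n^{-1/3}+\rho_n(\omega)\big),\qquad\text{and hence}\qquad \gap_n\leq\widetilde O\big(n^{-1/3}+\rho_n(\omega)\big).
\end{equation*}
Here $\widetilde O$ hides powers of $\log n$ and $\log d$, and a constant depending on $L,H,\Lambda,m$. If all heads are global, then $n^{-1/3}$ improves to $n^{-1/2}$.
\end{theorem}

There is no assumption on the text and no dependence on the vocabulary size. If the sampled tokens may keep their original position indices, as in training with randomized or skipped positions~\cite{ruoss,pose}, then the term $\rho_n(\omega)$ can be dropped for every $\omega$ (Theorem~\ref{thm:labels}).

\subsubsection*{Optimality of the Rates (Section~\ref{sec:lower})}

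\begin{theorem}[informal, see Theorem~\ref{thm:lower}]\label{thm:intro_lower}
Suppose the width and the vocabulary size are at least of order $m+n^{2/3}$. For every $\omega$, there is a three-layer transformer with $2m$ heads and $\Lambda=O(m)$ that vanishes on all sequences of at most $n$ tokens, and whose supremum over longer sequences is at least $\frac{1}{40}(n^{-1/3}+\rho_n(\omega))$.
\end{theorem}

Short sequences cannot distinguish this transformer from zero, so the bound applies to every sketching map and every learning algorithm. The rate for global heads is optimal as well.

The two theorems can be restated in terms of training length. Let $P(K)$ be the longest period of a beat of order at most $K$. Then $\rho_n(\omega)\leq\epsilon$ when $n\geq P(1/\epsilon)/\epsilon$, while $\rho_n(\omega)\geq\epsilon/2$ when $n\leq P(1/\epsilon)/\epsilon$. Up to constant and logarithmic changes in $\epsilon$, the training length that is necessary and sufficient for accuracy $\epsilon$ at all lengths is therefore
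\begin{equation*}
\epsilon^{-3}+\epsilon^{-1}P(1/\epsilon).
\end{equation*}
We highlight the following consequences, see Corollary~\ref{cor:freq}.
\begin{enumerate}[align=left,font=\emph,wide,labelindent=0pt]
\item[(Generic frequencies)] For almost every $\omega\in\RR^m$ with $m\geq2$, the optimal rate is $n^{-1/(m+1)+o(1)}$.
\item[(Standard frequencies)] For the usual geometric frequencies, the gap decays polynomially but with a small exponent. With base $500000$ and head dimension $128$, as in Llama~3~\cite{llama}, it is at least $\frac1{20}(100n)^{-1/64}$. This holds already at a fixed width and vocabulary size.
\item[(Individual periods)] Seeing many periods of every frequency does not suffice. If the wavelengths are the first $m$ primes, the gap is at least $1/20$ until $n$ is exponential in $m$. By contrast, a common period $q$ gives $\rho_n(\omega)\leq q/n$.
\end{enumerate}

\subsection{Related Work}

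The closest result is that of Izzo, Nichani, and Lee~\cite{izzo}. For two-layer transformers in infinite precision, with a local bias in the first layer and no positional information in the second, they show that training length $\epsilon^{-\max\{3,1/\gamma\}}$ suffices, where $\gamma$ is a margin parameter of the bias. Their proof samples contiguous blocks, and the balance between block length and number of blocks that gives $n^{-1/3}$ appears there. They also treat one-layer transformers in finite precision. Our upper bound covers every depth, biases in every layer, and rotary embeddings. Our lower bound shows that the exponent $3$ cannot be improved uniformly in the width and vocabulary.

The sampling viewpoint is taken from~\cite{LC}, as is the layer-by-layer comparison of a transformer on an input and on its sample. That paper treats attention without masks or positions; see also~\cite{bohbot} for a single layer. Furuya, de Hoop, and Peyr\'e~\cite{furuya} study causal transformers across lengths for inputs with a common modulus of continuity, and prove universality and in-distribution generalization.

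Huang et al.~\cite{huang} prove length generalization without rates for an idealized learner. For exact agreement, Yang et al.~\cite{yang} show that no computable bound on the training length exists once transformers can compare counts exactly. Bounds for exact agreement are available in fixed precision~\cite{yang,henry}. Our results concern approximate agreement of Lipschitz models in real arithmetic.

Analyses of RoPE extrapolation commonly compare each individual wavelength with the training length~\cite{yarn,scalingrope}. Rounding wavelengths to integers is proposed in~\cite{resonance}, and frequencies with a common period in~\cite{huo}. The orbit of the rotary phases on the torus is used in~\cite{bruno} to study a single query against random tokens. A theory of modified position indices for tasks with sparse dependencies is given in~\cite{golowich}. We are not aware of earlier upper or lower bounds on the worst-case gap of deep rotary transformers.

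Several of our tools are classical. The quantity~\eqref{eq:rho} is a form of the spectral test for random number generators~\cite{spectral}. Resampling blocks is the idea of the block bootstrap~\cite{kunsch}, and its seasonal version~\cite{seasonal} matches phases for one integer period. Lemma~\ref{lem:poisson} is the Poisson summation argument behind inequalities of Ingham type~\cite{ingham}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $\TT=\RR/\ZZ$, $\ex(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, and $(t)_+=\max\{t,0\}$. For $\theta\in\RR^m$ or $\TT^m$, let $\tn{\theta}=\max_a\mathrm{dist}(\theta_a,\ZZ)$. The norm $\|\cdot\|$ is the maximum norm, and products of metric spaces carry the maximum metric. Measures on $\ZZ$ are compared in $\ell_1$ norm. The Fourier transform is $\widehat g(\xi)=\int g(u)\ex(-\xi u)\,du$. In Sections~\ref{sec:setup} and~\ref{sec:upper}, the letter $C$ denotes a constant that depends only on $L,H,\Lambda,m$ and may change from line to line.

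\section{Comparing Sequences of Different Lengths}\label{sec:setup}

We define the hypothesis class in Section~\ref{sec:model}. In Section~\ref{sec:faithful} we give three conditions under which a random sample preserves the output of every transformer in the class. The proof is in Section~\ref{sec:proofs_setup}.

\subsection{Causal Transformers}\label{sec:model}

Fix positive integers $L,H,d,m$, a number $\Lambda\geq1$, and $\omega\in\RR^m$. States take values in $\BB=[-1,1]^d$.

\begin{definition}[Causal transformers]\label{def:model}
A \emph{head} consists of a $\Lambda$-Lipschitz logit $s\colon\BB\times\BB\times\TT^m\to[-\Lambda,\Lambda]$, a $\Lambda$-Lipschitz value map $v\colon\BB\to\BB$, and a bias, which is a probability vector $\kappa_i$ on $[i]$ for each $i\geq1$. We require that
\begin{equation}\label{eq:bias}
\sum_{j=1}^i\Big|\kappa_i(j)-\frac{1-\alpha}{i}-\alpha\,\nu(i-j)\Big|\leq\Lambda i^{-1/2}\quad\text{for all }i,
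\end{equation}
for some $\alpha\in[0,1]$ and some distribution $\nu$ on $\{0,1,2,\dots\}$ with mean at most $\Lambda$. The head is \emph{global} if $\alpha=0$. Its output on states $z_1,\dots,z_N$ at position $i$ is
\begin{equation}\label{eq:head}
o_i=\frac{\sum_{j\leq i}\kappa_i(j)\exp\big(s(z_i,z_j,(i-j)\omega)\big)\,v(z_j)}{\sum_{j\leq i}\kappa_i(j)\exp\big(s(z_i,z_j,(i-j)\omega)\big)}.
\end{equation}
A \emph{layer} has $H$ heads and replaces each $z_i$ by $\phi(z_i,o_i^1,\dots,o_i^H)$, where $\phi\colon\BB^{H+1}\to\BB$ is $\Lambda$-Lipschitz. A transformer $T\in\cT$ applies an arbitrary embedding $\Theta\to\BB$ to each token, applies $L$ layers, and returns the state at the last position.
\end{definition}

Transformers with fewer layers, heads, or coordinates belong to $\cT$ after padding.

\begin{example}[Standard architectures]\label{ex:standard}
The rotary logit of~\cite{rope} is
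\begin{equation}\label{eq:rope}
s(z,z',\theta)=\re\sum_{a=1}^m(W_Qz)_a\overline{(W_Kz')_a}\,\ex(\theta_a),
\end{equation}
where $W_Q,W_K\colon\RR^d\to\mathbb C^m$ are real-linear. Taking $\omega=0$ removes the rotary embedding. Full attention has uniform $\kappa_i$, and the relative bias of~\cite{t5} is within $O(1/i)$ of uniform, so both give global heads. Sliding windows and ALiBi~\cite{alibi} have $\alpha=1$, with $\nu$ uniform and geometric, respectively. Residual connections, feedforward networks, and normalization layers with a positive regularizing constant are Lipschitz on bounded sets. Since~\eqref{eq:head} is a convex combination, the states are bounded independently of the length. After rescaling its states, every transformer built from these parts belongs to $\cT$ for some $\Lambda$.
\end{example}

A \emph{labelled} sequence is a sequence $y$ together with integers $\lambda_1<\dots<\lambda_n$. We define $T(y,\lambda)$ by replacing the angle $(i-j)\omega$ in~\eqref{eq:head} with $(\lambda_i-\lambda_j)\omega$ and leaving the biases unchanged. An ordinary sequence has $\lambda_j=j$.

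\subsection{Faithful Sampling Maps}\label{sec:faithful}

Fix integers $K\geq2$ and $\ell\leq n\leq N$. Partition $[n]$ into intervals, called \emph{blocks}, each of length $\ell$ except that the first may be shorter. A map $J\colon[n]\to[N]$ turns $x\in\Theta^N$ into $x\circ J=(x_{J(1)},\dots,x_{J(n)})$. We aim for accuracy about $1/K$ at the last position, and we tolerate the larger error
\begin{equation*}
\epsilon_i=\frac{n}{Ki}
\end{equation*}
at position $i$.

\begin{definition}[Faithful samples]\label{def:faithful}
A random map $J\colon[n]\to[N]$ with possibly random labels $\lambda$ is \emph{faithful} with constant $A$ if the following hold.
\begin{enumerate}[align=left,font=\emph,wide,labelindent=0pt]
\item[(Blocks)] Both $J(j)-j$ and $\lambda_j-j$ are constant on each block, the restrictions of $J$ to different blocks are independent, and $J(n)=N$.
\item[(Prefixes)] For each $i\in[n]$ there is a deterministic integer $p_i\in[i,N]$ such that
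\begin{equation*}
\Big\|\frac1i\sum_{j\leq i}\Law(J(j))-\Unif([p_i])\Big\|_1\leq A\epsilon_i
\quad\text{and}\quad
\EE\min\Big\{1,\frac{|J(i)-p_i|}{p_i}\Big\}\leq A\epsilon_i.
\end{equation*}
\item[(Phases)] There is an integer $q_0$ such that $\EE\tn{(J(j)-\lambda_j-q_0)\omega}\leq A/K$ for all $j\in[n]$.
\end{enumerate}
\end{definition}

The three conditions deal with local heads, the causal mask, and the rotary embedding, in that order.

\begin{proposition}\label{prop:faithful}
Let $T\in\cT$, and suppose that either $\ell=K$, or $\ell=1$ and all heads of $T$ are global. If $n\geq\ell K^2\log(3d)$ and $(J,\lambda)$ is faithful with constant $A$, then for every $x\in\Theta^N$,
\begin{equation*}
\EE\|T(x)-T(x\circ J,\lambda)\|\leq C\,\frac{(1+\log K)^{L-1}}{K},
\end{equation*}
where $C$ depends only on $L,H,\Lambda,A$.
\end{proposition}

\subsection{Missing Proofs from Section~\ref{sec:setup}}\label{sec:proofs_setup}

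\begin{proof}[Proof (Proposition~\ref{prop:faithful})]
Let $z_p^t$ and $\widehat z_j^t$ be the states after $t$ layers on $x$ and on $(x\circ J,\lambda)$, respectively. The former are deterministic. Set $\Delta_i^t=\EE\|\widehat z_i^t-z_{J(i)}^t\|\leq2$ and $\Gamma=1+\log K$, and let $u_i\in\{0,\dots,\ell-1\}$ be the distance from $i$ to the start of its block. Let $S_t$ be a sum of independent samples, one from the distribution $\nu$ of each non-global head in the first $t$ layers. Then $\EE S_t\leq LH\Lambda$, and $S_t=0$ if all heads are global. In both cases $\EE S_t/\ell\leq C/K$. We prove by induction on $t$ that
\begin{equation}\label{eq:induction}
\Delta_i^t\leq C\big(\Gamma^{t-1}\epsilon_i+\PP[S_t>u_i]\big)\quad\text{for all }i\in[n].
\end{equation}
The case $t=L$ and $i=n$ is the proposition, because $J(n)=N$, $\epsilon_n=1/K$, and $\PP[S_L>\ell-1]\leq\EE S_L/\ell$.

We have $\Delta_i^0=0$. Assume~\eqref{eq:induction} for some $t$, and omit the superscript $t$ on $z$, $\widehat z$, and $\Delta$. The bound for $t+1$ is trivial if $i\leq n/K$, since then $\epsilon_i\geq1$. So fix $i>n/K$. The hypothesis on $n$ gives
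\begin{equation}\label{eq:small}
i\geq2\ell\quad\text{and}\quad\max\Big\{\frac1K,\ \frac{\ell}{i},\ \frac{1}{\sqrt i},\ \sqrt{\frac{\ell\log(3d)}{i}}\Big\}\leq\epsilon_i.
\end{equation}
At most $2i/\ell$ blocks meet $[i]$, and the sum of $\PP[S_t>u_j]$ over one block is at most $\EE S_t$. Also $\sum_{n/K<j\leq n}1/j\leq\Gamma$. Using $\Delta_j\leq2$ for $j\leq n/K$ and~\eqref{eq:induction} for the other $j$, we get
\begin{equation}\label{eq:average}
\frac1i\sum_{j\leq i}\Delta_j\leq C\Gamma^t\epsilon_i.
\end{equation}

Fix a head of layer $t+1$ and define $\Phi(z,z',\theta)=\exp(s(z,z',\theta))\,(v(z'),1)\in\RR^{d+1}$. This map is bounded by $e^\Lambda$ and is $C$-Lipschitz. The output~\eqref{eq:head} is obtained from a $\kappa_i$-average of $\Phi$ by dividing by the last coordinate, which is at least $e^{-\Lambda}$. It therefore suffices to bound the expected distance between
\begin{equation*}
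\sum_{j\leq i}\kappa_i(j)\,\Phi(\widehat z_i,\widehat z_j,(\lambda_i-\lambda_j)\omega)
\quad\text{and}\quad
\sum_{p\leq J(i)}\kappa_{J(i)}(p)\,\Psi(J(i),p),
\end{equation*}
where $\Psi(p',p)=\Phi(z_{p'},z_p,(p'-p)\omega)$ for all $p',p\in[N]$. The prefix condition and $p_i\geq i$ give $\PP[J(i)<i/2]\leq2A\epsilon_i$, so $\EE J(i)^{-1/2}\leq C\epsilon_i$. At a cost of $C\epsilon_i$ we may thus replace both biases by the mixtures in~\eqref{eq:bias}. We treat the two components of the mixture separately.

\emph{Local component.} Suppose the head is not global. For a lag $h\leq u_i$, the block condition gives $J(i-h)=J(i)-h$ and $\lambda_i-\lambda_{i-h}=h$. The terms with lag $h$ are then present in both sums and have the same angle. Hence the expected distance between the local components is at most
\begin{equation*}
C\Big(\Delta_i+\sum_{h\leq u_i}\nu(h)\Delta_{i-h}+\sum_{h>u_i}\nu(h)\Big).
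\end{equation*}
For $h\leq u_i$ we have $u_{i-h}=u_i-h$, and $\epsilon_{i-h}\leq2\epsilon_i$ because $i\geq2\ell$. Moreover,
\begin{equation*}
\sum_{h\leq u_i}\nu(h)\PP[S_t>u_i-h]+\sum_{h>u_i}\nu(h)\leq\PP[S_{t+1}>u_i].
\end{equation*}
So the local components contribute at most $C(\Gamma^t\epsilon_i+\PP[S_{t+1}>u_i])$.

\emph{Uniform component.} We pass from the short sequence to the long one in three steps. First, the Lipschitz property of $\Phi$, the phase condition, and~\eqref{eq:average} give
\begin{equation*}
\EE\Big\|\frac1i\sum_{j\leq i}\Phi(\widehat z_i,\widehat z_j,(\lambda_i-\lambda_j)\omega)-\frac1i\sum_{j\leq i}\Psi(J(i),J(j))\Big\|\leq C\big(\Delta_i+\Gamma^t\epsilon_i\big).
\end{equation*}
Second, condition on $J(i)$ and let $\mu=\frac1i\sum_{j\leq i}\Law(J(j))$. The blocks preceding that of $i$ remain independent and keep their laws. Each contributes to $\sum_j\Psi(J(i),J(j))$ a vector with entries bounded by $\ell e^\Lambda$. Apply Hoeffding's lemma and the maximal inequality for subgaussian variables to these blocks, and bound the block of $i$ trivially. By~\eqref{eq:small},
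\begin{equation}\label{eq:hoeffding}
\EE\Big\|\frac1i\sum_{j\leq i}\Psi(J(i),J(j))-\sum_p\mu(p)\Psi(J(i),p)\Big\|\leq C\Big(\sqrt{\frac{\ell\log(3d)}{i}}+\frac\ell i\Big)\leq C\epsilon_i.
\end{equation}
Third, we have $\|\Unif([p])-\Unif([p'])\|_1=2|p-p'|/\max\{p,p'\}$, so the prefix condition gives $\EE\|\mu-\Unif([J(i)])\|_1\leq3A\epsilon_i$. Replacing $\mu$ by $\Unif([J(i)])$ produces the uniform component for the long sequence.

The expected distance between the two outputs of each head is thus at most $C(\Gamma^t\epsilon_i+\PP[S_{t+1}>u_i])$, and so is $\Delta_i$. Since $\phi$ is $\Lambda$-Lipschitz, this proves~\eqref{eq:induction} for $t+1$.
\end{proof}

\section{Rates for Block Sampling}\label{sec:upper}

We now construct faithful samples. The prefix and phase conditions compete with each other. Each position of the sample may copy only from the small set of positions with nearly the same phases, and yet the copies together must cover every prefix evenly. We meet both requirements with a kernel whose row sums and column sums are exactly constant.

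\subsection{Main Results}

Fix $N>n\geq2$. Set $\tau=1/3$, or $\tau=1/2$ if we restrict $\cT$ to transformers with global heads, and let
\begin{equation}\label{eq:K}
K=\Big\lfloor\min\Big\{\frac{1}{3\rho_n(\omega)},\ \Big(\frac{n}{\log(3d)}\Big)^{\tau}\Big\}\Big\rfloor,\qquad
\ell=\begin{cases}K&\text{if }\tau=1/3,\\1&\text{if }\tau=1/2.\end{cases}
\end{equation}
Then $n\geq\ell K^2\log(3d)$. Suppose for now that $K\geq2$.

To match relative positions we use $\psi(u)=c\,\sin^2(\pi u/2)/u^2$, with $c>0$ chosen so that $\|\psi\|_2=1$. Its Fourier transform is supported in $[-\frac12,\frac12]$. To match phases, define for $k\in\ZZ^m$
\begin{equation*}
\eta(k)=\prod_{a=1}^mK^{-1/2}\cos\Big(\frac{\pi k_a}{2K}\Big)\quad\text{if }\|k\|<K,\qquad\eta(k)=0\quad\text{otherwise},
\end{equation*}
and for $\beta\in\TT$ and $q\in\ZZ$ set
\begin{equation*}
f(\beta)=\Big(\sum_{k:\ k\cdot\omega\equiv\beta}\eta(k)^2\Big)^{1/2},\qquad F(q)=\sum_{\beta}f(\beta)\ex(\beta q).
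\end{equation*}
The weight $|F(q)|^2$ concentrates on those $q$ for which $\tn{q\omega}$ is of order $1/K$. Grouping the terms by $\beta$ before taking the square root lets us allow exact relations among the frequencies. The kernel is
\begin{equation}\label{eq:kernel}
M(j,p)=\frac KN\,\psi\Big(K\Big(\frac pN-\frac jn\Big)\Big)^2\,\big|F(p-j-N+n)\big|^2,\qquad j,p\in\ZZ.
\end{equation}
Lemma~\ref{lem:kernel} shows that each $M(j,\cdot)$ is a probability distribution.

\begin{definition}[Block sampling]\label{def:sampler}
Independently for each block of $[n]$, with first index $j_0$, draw $P\sim M(j_0,\cdot)$ and set $\widetilde J(j)=P+j-j_0$ on the block. If the block is the last one, or if $\widetilde J$ does not map it into $[N]$, we \emph{reset} it by setting $J(j)=j+N-n$ on the block. Otherwise we set $J=\widetilde J$ on the block. For $x\in\Theta^N$, define $\sS_n(x)=x\circ J$.
\end{definition}

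We set $\sS_n(x)=x$ if $x$ has at most $n$ tokens. If $K<2$, we let $\sS_n$ keep the last $n$ tokens.

\begin{theorem}[Sketching and generalization rates]\label{thm:upper}
There is a constant $C$ depending only on $L,H,\Lambda,m$ such that the following hold for all $\omega$, $d$, $\Theta$, and $n\geq2$, with
\begin{equation*}
R_n=C(\log n)^{L-1}\Big[\Big(\frac{\log(3d)}{n}\Big)^{\tau}+\rho_n(\omega)\Big].
\end{equation*}
\begin{enumerate}[align=left,font=\emph,wide,labelindent=0pt]
\item[(Sketching)] For all $T\in\cT$ and $x\in\Omega$, we have $\EE\|T(x)-T(\sS_n(x))\|\leq R_n$.
\item[(Worst-case generalization)] For all $T,\widehat T\in\cT$, we have $\err_\infty(T,\widehat T)\leq\err_n(T,\widehat T)+2R_n$.
\item[(Average generalization)] For all $T,\widehat T\in\cT$ and every random $X\in\Omega$ independent of $\sS_n$,
\begin{equation*}
\EE\|T(X)-\widehat T(X)\|\leq\EE\|T(\sS_n(X))-\widehat T(\sS_n(X))\|+2R_n.
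\end{equation*}
\end{enumerate}
\end{theorem}

The last statement supplies a training distribution on short sequences for any test distribution on long ones. By Markov's and Hoeffding's inequalities, the coordinatewise median of $T$ over $O(\log(1/\delta))$ independent sketches is within $4R_n$ of $T(x)$ with probability at least $1-\delta$.

If the sample keeps its original positions as labels, no phases need to be matched.

\begin{theorem}[Sampling with position labels]\label{thm:labels}
For each $n\geq2$ there is a random map $\sP_n$, not depending on $\omega$, that selects a subsequence of at most $n$ tokens and labels them by their original positions, such that all conclusions of Theorem~\ref{thm:upper} hold for $\sP_n$ with
\begin{equation*}
R_n=C(\log n)^{L-1}\big(\log(3d)/n\big)^{\tau}.
\end{equation*}
Here $\err_n$ is the supremum over labelled sequences of at most $n$ tokens.
\end{theorem}

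\begin{remark}[Variants]
The width enters only in~\eqref{eq:hoeffding}. If the states lie in the Euclidean unit ball and Lipschitz constants are Euclidean, a variance computation replaces the maximal inequality and the factor $\log(3d)$ disappears.

The exponent $1/2$ in~\eqref{eq:bias} is used only through $i^{-1/2}\leq\epsilon_i$. If it is replaced by $\gamma\in(0,1/2)$, we also impose $K\leq n^\gamma$ in~\eqref{eq:K}, which adds $n^{-\gamma}$ to the bracket in $R_n$. This covers the logarithmically scaled local biases of~\cite{izzo}, and extends their exponent $\max\{3,1/\gamma\}$ to every depth.
\end{remark}

\subsection{Missing Proofs from Section~\ref{sec:upper}}

All the properties of the kernel come from one identity.

\begin{lemma}\label{lem:poisson}
Let $g\colon\RR\to\RR$ be continuous with $|g(u)|=O(1/|u|)$ as $|u|\to\infty$, and suppose $\widehat g$ is supported in $[-\frac12,\frac12]$. Let $b\geq1$, and let $G(q)=\sum_\beta c_\beta\ex(\beta q)$ be a finite sum over points $\beta\in\TT$ whose pairwise distances are at least $1/b$. Then for every $t\in\RR$,
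\begin{equation*}
\frac1b\sum_{q\in\ZZ}g\Big(\frac{q-t}{b}\Big)^2|G(q)|^2=\|g\|_2^2\sum_\beta|c_\beta|^2.
\end{equation*}
\end{lemma}
\begin{proof}
The function $g^2$ is continuous and $O(u^{-2})$. Its Fourier transform is continuous and supported in $[-1,1]$, so it vanishes for $|\xi|\geq1$. For $\theta\in\RR$, Poisson summation gives
\begin{equation*}
\frac1b\sum_{q\in\ZZ}g\Big(\frac{q-t}b\Big)^2\ex(\theta q)=\sum_{l\in\ZZ}\widehat{g^2}\big(b(l-\theta)\big)\,\ex\big(-t(l-\theta)\big).
\end{equation*}
The right side equals $\|g\|_2^2$ if $\theta=0$ and vanishes if $\tn\theta\geq1/b$. Expanding $|G(q)|^2$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel~\eqref{eq:kernel} has the following properties, for all $j,p\in\ZZ$.
\begin{enumerate}[(a)]
\item We have $\sum_{p'}M(j,p')=1$ and $\sum_{j'}M(j',p)=n/N$.
\item If $P\sim M(j,\cdot)$, then $\EE(P/N-j/n)^2\leq C/K^2$ and $\EE\tn{(P-j-N+n)\omega}\leq\sqrt m/K$.
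\item If $P\sim M(j,\cdot)$ and $u\geq0$ is an integer, then $\|\Law(P+u)-M(j+u,\cdot)\|_1\leq2\pi Ku/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal A=\{k\cdot\omega\bmod1:\|k\|\leq K\}$. Two distinct points of $\mathcal A$ differ by $k\cdot\omega$ for a beat $k$ of order at most $2K$. By~\eqref{eq:rho} and~\eqref{eq:K}, we have $2K+n\tn{k\cdot\omega}\geq3K$, so their distance is at least $K/n$. Hence Lemma~\ref{lem:poisson} applies to sums over $\mathcal A$, both with $b=n/K$ and with $b=N/K$.

Since $\sum_{|l|<K}\cos^2(\pi l/2K)=K$, we have $\sum_\beta f(\beta)^2=\sum_k\eta(k)^2=1$. Put $q=p-j-N+n$. For fixed $j$, the argument of $\psi$ in~\eqref{eq:kernel} has the form $(q-t)/b$ with $b=N/K$. For fixed $p$, it has this form with $b=n/K$. Lemma~\ref{lem:poisson} with $g=\psi$ and $G=F$ now gives (a). With $g(u)=u\psi(u)$, it gives the first part of (b).

For the second part of (b), fix $a\in[m]$ and let $\mathbf 1_a$ be the $a$th coordinate vector. We have
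\begin{equation*}
\big(1-\ex(q\omega_a)\big)F(q)=\sum_{\beta\in\mathcal A}\big(f(\beta)-f(\beta-\omega_a)\big)\ex(\beta q).
\end{equation*}
The numbers $f(\beta)$ and $f(\beta-\omega_a)$ are the $\ell_2$ norms of $\eta$ and $\eta(\cdot-\mathbf 1_a)$ on the set $\{k:k\cdot\omega\equiv\beta\}$. The reverse triangle inequality on each such set gives
\begin{equation*}
\sum_\beta\big(f(\beta)-f(\beta-\omega_a)\big)^2\leq\sum_k\big(\eta(k)-\eta(k-\mathbf 1_a)\big)^2\leq2K\cdot\frac1K\Big(\frac{\pi}{2K}\Big)^2\leq\frac5{K^2}.
\end{equation*}
Lemma~\ref{lem:poisson} then yields $\EE|1-\ex(q\omega_a)|^2\leq5/K^2$ for $q=P-j-N+n$. Since $4\tn\theta\leq|1-\ex(\theta)|$, summing over $a$ proves the claim.

For (c), the quantities $M(j,p-u)$ and $M(j+u,p)$ contain the same factor $|F|^2$, and the arguments of $\psi$ differ by $\sigma=Ku(1/n-1/N)\in[0,Ku/n]$. Factor the difference of squares, and apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:poisson} with $g=\psi(\cdot+\sigma)\pm\psi$. The $\ell_1$ distance is at most $\|\psi(\cdot+\sigma)-\psi\|_2\,\|\psi(\cdot+\sigma)+\psi\|_2$. By Plancherel's theorem the first factor is at most $\pi\sigma$, and the second is at most $2$.
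\end{proof}

\begin{lemma}\label{lem:is_faithful}
The map $J$ of Definition~\ref{def:sampler}, with labels $\lambda_j=j$, is faithful with a constant depending only on $m$.
\end{lemma}
\begin{proof}
The block condition holds by construction. For the phase condition take $q_0=N-n$. The integer $J(j)-j-q_0$ is zero on a reset block and equals $P-j_0-N+n$ otherwise, so Lemma~\ref{lem:kernel}(b) applies. It remains to check the prefix condition, for which we take $p_i=\lfloor iN/n\rfloor$. Note that $p_i\geq i$ and $p_i\geq iN/(2n)$.

We first bound the probability of a reset. Let $\delta_j=\widetilde J(j)/N-j/n$. This varies by at most $\ell/n\leq1/K$ within a block, so $\EE\delta_j^2\leq C/K^2$. If $\widetilde J(j')\notin[N]$, then $n|\delta_{j'}|\geq\min\{j',n-j'\}$. Therefore, whenever the block of $j$ is reset, including when it is the last block, we have $\min\{j,n-j\}\leq n|\delta_j|+2\ell$. By Chebyshev's inequality, this happens with probability at most
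\begin{equation}\label{eq:reset}
r_j=\min\Big\{1,\ \frac{C(n/K)^2}{\min\{j,n-j\}^2}\Big\},\qquad\text{and}\qquad\sum_{j=1}^nr_j\leq\frac{Cn}{K}.
\end{equation}
Lemma~\ref{lem:kernel}(c) and $\ell K^2\leq n$ give $\|\Law(J(j))-M(j,\cdot)\|_1\leq2r_j+2\pi/K$. Summing over $j\leq i$,
\begin{equation}\label{eq:prefix1}
\Big\|\sum_{j\in[i]}\Law(J(j))-\sum_{j\in[i]}M(j,\cdot)\Big\|_1\leq\frac{Cn}K.
\end{equation}

Next, since every column of $M$ sums to $n/N$, we have
\begin{equation}\label{eq:prefix2}
\Big\|\sum_{j\in[i]}M(j,\cdot)-\frac nN\mathbf 1_{[p_i]}\Big\|_1=\sum_{j\in[i],\ p\notin[p_i]}M(j,p)+\sum_{j\notin[i],\ p\in[p_i]}M(j,p).
\end{equation}
For each pair $(j,p)$ on the right, exactly one of $j/n$ and $p/N$ lies in $(0,i/n]$. Hence $n|p/N-j/n|\geq\min\{|j|,|j-i|\}$. By Lemma~\ref{lem:kernel}(b), row $j$ contributes at most $\min\{1,C(n/K)^2/\min\{|j|,|j-i|\}^2\}$, and these bounds sum over $j\in\ZZ$ to at most $Cn/K$. Finally, $\frac{n}{Ni}\mathbf 1_{[p_i]}$ is within $1/i\leq\epsilon_i$ of $\Unif([p_i])$. Dividing~\eqref{eq:prefix1} and~\eqref{eq:prefix2} by $i$ proves the first prefix inequality.

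For the second, if the block of $i$ is not reset then $|J(i)-p_i|/p_i\leq2n|\delta_i|/i+1/i$, which has mean at most $C\epsilon_i$. It remains to account for resets. If $i\leq n/2$, they contribute at most $r_i\leq C\epsilon_i$. If $n/2<i<n$, a reset gives $p_i\leq J(i)\leq N$, and so $|J(i)-p_i|/p_i\leq8(n-i)/n$. Since $r_i\leq Cn/(K(n-i))$, the contribution is at most $C/K\leq C\epsilon_i$. If $i=n$, then $J(n)=p_n$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:upper})]
If $K<2$, then $R_n\geq2$ for a suitable $C$ and the sketching bound is trivial. Otherwise it follows from Lemma~\ref{lem:is_faithful}, Proposition~\ref{prop:faithful}, and~\eqref{eq:K}. Applying it to $T$ and to $\widehat T$ gives
\begin{equation*}
\|T(x)-\widehat T(x)\|\leq\EE\|T(\sS_n(x))-\widehat T(\sS_n(x))\|+2R_n.
\end{equation*}
Taking the supremum or the average over $x$ proves the two generalization bounds.
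\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:labels})]
Let $K=\lfloor(n/(6\log(3d)))^\tau\rfloor$ and define $\ell$ as in~\eqref{eq:K}. As before, we may assume $K\geq2$ and $N>n$. Set
\begin{equation*}
B=\lfloor n/\ell\rfloor,\qquad B'=\lfloor N/\ell\rfloor,\qquad g=\lceil B'/B\rceil,\qquad n'=\ell\lfloor B'/g\rfloor.
\end{equation*}
Since $B\geq24$ and $B/2\leq B'/g\leq B$, we have $n/6\leq n'\leq n$, so $n'\geq\ell K^2\log(3d)$. We also have $0\leq N-gn'<g\ell$. Divide the last $gn'$ positions of $[N]$ into $n'/\ell$ consecutive strata, each consisting of $g$ intervals of length $\ell$. Choose one interval from each stratum uniformly and independently, except that we choose the last interval of the last stratum. Let $J\colon[n']\to[N]$ list the chosen positions in increasing order, and let $\lambda_j=J(j)$.

The block condition holds, and the phase condition holds exactly with $q_0=0$. Take $p_i=gi$. Then $|J(i)-p_i|/p_i\leq2\ell/i$. The measures $\sum_{j\leq i}\Law(J(j))$ and $g^{-1}\mathbf 1_{[gi]}$ both have mass $i$. They agree on the intersection of $[gi]$ with the strata preceding that of $J(i)$, which has mass at least $i-2\ell$. Their distance is therefore at most $4\ell$. As $\ell\leq n'/K$, the sample is faithful with constant $4$. Proposition~\ref{prop:faithful} gives the sketching bound, and the other bounds follow as above.
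\end{proof}

\section{Optimality of the Rates}\label{sec:lower}

We show that each term in Theorem~\ref{thm:upper} is necessary, and then evaluate the rates for specific frequencies.

\subsection{Main Results}

Say that $T\in\cT$ \emph{hides} $\epsilon$ at length $n$ if $T=0$ on $\Omega_{\leq n}$ and $\sup_{x\in\Omega}\|T(x)\|\geq\epsilon$. Comparing $T$ with the zero transformer then gives $\gap_n\geq\epsilon$. Moreover, every sketching map into $\Omega_{\leq n}$ has worst-case error at least $\epsilon$ on $T$, even if it is tailored to $T$. Every learner that sees only values on $\Omega_{\leq n}$ has worst-case error at least $\epsilon/2$ for one of the two targets $T$ and $0$.

\begin{theorem}[Lower bounds]\label{thm:lower}
There is an absolute constant $C_0$ such that the following hold for all $\omega$ and $n$, provided $L\geq3$, $H\geq2m$, and $\Lambda\geq C_0m$.
\begin{enumerate}[align=left,font=\emph,wide,labelindent=0pt]
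\item[(Rotary heads)] If $|\Theta|\geq8m$ and $d\geq C_0(m+1/\rho_n(\omega))$, then some $T\in\cT$ with global heads hides $\rho_n(\omega)/20$ at length $n$.
\item[(Local heads)] If $|\Theta|,d\geq4n^{2/3}$, then some $T\in\cT$ hides $n^{-1/3}/2$ at length $n$.
\item[(Global heads)] If $|\Theta|,d\geq4n$, then some $T\in\cT$ with global heads hides $n^{-1/2}/2$ at length $n$.
\end{enumerate}
In particular, $\gap_n\geq\frac1{40}\big(n^{-1/3}+\rho_n(\omega)\big)$ whenever $|\Theta|,d\geq C_0(m+n^{2/3})$.
\end{theorem}

For widths polynomial in $n$, these bounds match Theorem~\ref{thm:upper} up to powers of $\log n$. The last two constructions ignore position labels, so they also match Theorem~\ref{thm:labels}.

All our constructions use logits of the standard form~\eqref{eq:rope}, linear value maps, and either full attention or a window of length two. The bounds on $\gap_n$ persist if the maps $\phi$ must be ReLU networks. Indeed, a $\Lambda$-Lipschitz function $h$ on a cube is the uniform limit of the functions $z\mapsto\min_{z'}[h(z')+\Lambda\|z-z'\|]$, with $z'$ ranging over finite nets. After clipping to $[-1,1]$, these are $\Lambda$-Lipschitz ReLU networks, and the resulting transformers converge uniformly on $\Omega$.

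The main step is a transformer that detects a given beat.

\begin{proposition}[Detecting a beat]\label{prop:beat}
Let $k$ be a beat, let $\beta\in[-\frac12,\frac12]$ satisfy $\beta\equiv k\cdot\omega\pmod1$, and let $K\geq\|k\|$ be real. Let $\Xi\subseteq[-K,K]$ be a finite set such that $\beta A$ is within $1/100$ of $\Xi$ for every $A\in[0,n]$. Suppose $L\geq3$, $H\geq2m$, $\Lambda\geq C_0m$, $|\Theta|\geq8m$, and $d\geq2|\Xi|+4m+2$. Then some $T\in\cT$ with global heads hides $1/(20K)$ at length $n$.
\end{proposition}

A rotary head sees only relative phases, so a transformer can learn its own position only from the text, and a short text can be chosen to mislead it. Our transformer therefore reads a clock and a vector of phases from the text, and then uses attention to check them. On a short text that passes the checks, the beat is a slowly oscillating function of the clock. On a suitable long text, it is uncorrelated with every such function.

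Define the \emph{rank} of $\omega$ to be $r=\dim_{\mathbb Q}\mathrm{span}_{\mathbb Q}\{1,\omega_1,\dots,\omega_m\}-1$. The next result needs no growth of the width or the vocabulary with $n$.

\begin{corollary}[Choice of frequencies]\label{cor:freq}
Suppose $L\geq3$, $H\geq2m$, $\Lambda\geq C_0m$, and $|\Theta|,d\geq8m$.
\begin{enumerate}[align=left,font=\emph,wide,labelindent=0pt]
\item[(Rank)] If $\omega$ has rank $r\geq1$, then $\rho_n(\omega)\geq\frac12n^{-1/(r+1)}$ and $\gap_n\geq\frac1{20}(100n)^{-1/r}$ for all $n$.
\item[(Generic frequencies)] For Lebesgue-almost every $\omega$, we have $\rho_n(\omega)=n^{-1/(m+1)+o(1)}$.
\item[(Standard frequencies)] Let $\omega_a=b^{-(a-1)/m}/(2\pi)$ for an integer $b\geq2$. Then $\gap_n=O(n^{-c})$ for some $c>0$, and the rank is the degree of $b^{1/m}$ over $\mathbb Q$. For $m=64$, the rank is $16$ if $b=10000$ and $64$ if $b=500000$.
\item[(Prime wavelengths)] If $1/\omega_1,\dots,1/\omega_m$ are distinct primes, then $\gap_n\geq1/20$ for all $n\leq2^m/100$.
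\item[(Common period)] If $q\omega\in\ZZ^m$ for an integer $q\geq1$, then $\rho_n(\omega)\leq q/n$.
\end{enumerate}
\end{corollary}

\begin{remark}[The bound on the logits]\label{rem:logits}
The constant in Theorem~\ref{thm:upper} must grow exponentially with $\Lambda$. Give one token logit $\Lambda$ and all others logit $0$, and let $o$ be the share of attention that its occurrences receive. On sequences of length at most $e^\Lambda/3$, either $o=0$ or $o\geq3/4$. So $(\frac14-|o-\frac12|)_+$ hides $1/4$ at that length.

If all logits are multiplied by $\log i$, there is no uniform rate at all. Give the same token the logit $\log i/\log n$, and let $t$ be its frequency. Then $o-t\leq1/4$ for $i\leq n$, because the logistic function is $\frac14$-Lipschitz. For $t=1/2$ we have $o-t\to1/2$ as $i\to\infty$. So $(o-t-\frac14)_+$ hides $1/4$ at length $n$, for every $n\geq3$.
\end{remark}

\subsection{Missing Proofs from Section~\ref{sec:lower}}

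We use three conventions. Scalar outputs occupy the first coordinate, and complex numbers occupy two real coordinates. Tokens not named in a construction receive the embedding of a named token. Each map $\phi$ is specified only on the arguments that can occur; McShane's extension theorem~\cite{mcshane}, applied to each coordinate and followed by clipping, extends it to the cube with the same Lipschitz constant.

\begin{proof}[Proof (Proposition~\ref{prop:beat})]
All implied constants in this proof are absolute, and all heads use full attention. A token is a triple $(b,a,\sigma)$ with $b\in\{0,1\}$, $a\in[m]$, and $\sigma\in\{\pm1\pm\sqrt{-1}\}$. We embed it as $(1,b,\sigma\mathbf 1_a)\in\RR^2\times\mathbb C^m$, where $\mathbf 1_a$ is the $a$th coordinate vector.

\emph{Step 1: reading the clock and the phases.} In the first layer, a head with zero logits computes the clock $t_i=\frac1i\sum_{j\leq i}b_j$. For each $a$, another head has logits $\cos(2\pi(i-j)\omega_a)$ and takes the $a$th complex coordinate as its value. Call its output $c_{i,a}$. Let
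\begin{equation*}
\gamma_a=\frac{\int\cos(2\pi\theta)\,e^{\cos2\pi\theta}\,d\theta}{\int e^{\cos2\pi\theta}\,d\theta},
\end{equation*}
where the integrals are over the Haar probability measure on the closure of $\ZZ\omega_a$ in $\TT$. If $\omega_a\in\ZZ$, then $\gamma_a=1$. Otherwise $\cos(2\pi\theta)$ has mean $0$ and second moment at least $1/2$, and the inequality $y(e^y-1)\geq(1-1/e)y^2$ on $[-1,1]$ gives $\gamma_a\geq1/10$. Let $u_{i,a}$ be the projection of $mc_{i,a}/\gamma_a$ onto the closed unit disc. The layer outputs $(b_i,t_i,u_i,(1-b_i)u_i)$, and it is $O(m)$-Lipschitz.

\emph{Step 2: checking them.} Set $w_{ij}^a=\overline{u_{i,a}}\,u_{j,a}\,\ex((i-j)\omega_a)$ and $Z_i=\{j\leq i:b_j=0\}$. For each $a$, the second layer has two heads with value $b_j$ and with logits $(1-b_j)\re w_{ij}^a$ and $(1-b_j)\im w_{ij}^a$. These logits have the form~\eqref{eq:rope}. If $0<t_i<1$, the outputs are $t_i/(t_i+(1-t_i)X_{i,a})$ and $t_i/(t_i+(1-t_i)Y_{i,a})$, where
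\begin{equation*}
X_{i,a}=\frac1{|Z_i|}\sum_{j\in Z_i}\exp(\re w_{ij}^a),\qquad Y_{i,a}=\frac1{|Z_i|}\sum_{j\in Z_i}\exp(\im w_{ij}^a).
\end{equation*}
Both averages lie in $[1/e,e]$. When $t_i\in[\frac1{200},\frac{199}{200}]$, they are therefore $O(1)$-Lipschitz functions of $t_i$ and the head outputs.

Fix Lipschitz functions $\chi,\chi_1\colon[0,1]\to[0,1]$ as follows. The function $\chi$ equals $1$ on $[\frac59,\frac57]$ and vanishes outside $[\frac12,\frac34]$. The function $\chi_1$ equals $1$ on $[\frac1{100},\frac{99}{100}]$ and vanishes outside $[\frac1{200},\frac{199}{200}]$. Define the \emph{defect}
\begin{equation*}
D_i=b_i(1-t_i)+\chi_1(t_i)\max_a\big[3(e-X_{i,a})+|Y_{i,a}-1|\big]\in[0,10],
\end{equation*}
and the features
\begin{equation*}
f_{i,\xi}=\chi(t_i)\,U_i\,\ex(-\xi/t_i)\quad\text{for }\xi\in\Xi,\qquad\text{where }U_i=\prod_{a=1}^mu_{i,a}^{k_a}.
\end{equation*}
Here a negative power $u^{-l}$ means $\overline u^{\,l}$, and a product with a vanishing cutoff is zero. The layer outputs $\chi(t_i)$, $D_i/10$, and $(f_{i,\xi}/K)_{\xi\in\Xi}$. Since $|k_a|\leq K$, $|\xi|\leq K$, and $K\geq1$, it is $O(m)$-Lipschitz.

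The third layer averages these outputs over all positions. Denoting the averages of $\chi(t_i)$, $D_i$, and $f_{i,\xi}$ by $\langle\chi\rangle$, $\langle D\rangle$, and $\langle f_\xi\rangle$, it returns
\begin{equation}\label{eq:T}
T=\Big(\frac1K\Big[\frac34\langle\chi\rangle-\frac1{10}-\max_{\xi\in\Xi}|\langle f_\xi\rangle|\Big]-C_1m\langle D\rangle\Big)_+,
\end{equation}
where the absolute constant $C_1$ is chosen below. This layer is also $O(m)$-Lipschitz, so $T\in\cT$ if $C_0$ is large enough.

\emph{Step 3: $T$ vanishes on short inputs.} Take any input of length $N\leq n$, and let $I=\{i\geq N/20:\chi(t_i)>0\}$. If $I$ is empty, then $\langle\chi\rangle\leq1/20$ and $T=0$. Otherwise let $i_0=\min I$ and $A=i_0t_{i_0}$. The first $i_0$ bits contain $A\geq N/40$ ones and $|Z_{i_0}|\geq N/80$ zeros. For every $i\geq i_0$ we thus have $t_i\geq1/40$, $1-t_i\geq1/80$, and $\chi_1(t_i)=1$.

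We first show that the clock is accurate. Every $i>i_0$ with $b_i=1$ has $D_i\geq1/80$, so there are at most $80N\langle D\rangle$ such positions. For $i\in I$ this gives $|it_i-A|\leq80N\langle D\rangle$, and hence $|i-A/t_i|\leq160N\langle D\rangle$. Choose $\xi\in\Xi$ with $|\xi-\beta A|\leq1/100$. The hypothesis on $\Xi$ implies $|\beta|N\leq2K$, so
\begin{equation}\label{eq:clock}
|\beta i-\xi/t_i|\leq\frac1{50}+320K\langle D\rangle\quad\text{for all }i\in I.
\end{equation}

We next show that the phases are accurate up to a fixed rotation. Fix $a$ and set $\zeta_j=u_{j,a}\ex(-j\omega_a)$, so that $w_{ij}^a=\overline{\zeta_i}\zeta_j$. For $i\geq i_0$, let $\mu_i$ be the average of $\zeta_j$ over $j\in Z_i$. If $|w|\leq1$ and $w$ has real part $x$ and imaginary part $y$, then
\begin{equation*}
0\leq1-x\leq e-e^x\qquad\text{and}\qquad0\leq e^y-1-y\leq y^2\leq2(1-x).
\end{equation*}
Averaging these inequalities over $w=w_{ij}^a$ with $j\in Z_i$ gives
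\begin{equation*}
|\overline{\zeta_i}\mu_i-1|\leq3(e-X_{i,a})+|Y_{i,a}-1|\leq D_i.
\end{equation*}
It follows that $1-|\zeta_i|\leq D_i$ and
\begin{equation*}
|\mu_i-\zeta_i|\leq|\mu_i|\big(1-|\zeta_i|^2\big)+|\zeta_i|\,|\overline{\zeta_i}\mu_i-1|\leq3D_i.
\end{equation*}
For $i>i_0$, the running average satisfies $\mu_i-\mu_{i-1}=(1-b_i)(\zeta_i-\mu_i)/|Z_{i-1}|$. Summing these increments gives $|\mu_i-\mu_{i_0}|\leq240\langle D\rangle$. Let $\vartheta_a$ be a unit complex number nearest to $\mu_{i_0}$. Then $|\vartheta_a-\mu_{i_0}|=1-|\mu_{i_0}|\leq D_i+|\zeta_i-\mu_{i_0}|$, and therefore
\begin{equation*}
|\zeta_i-\vartheta_a|\leq7D_i+480\langle D\rangle\quad\text{for all }i\geq i_0.
\end{equation*}
Multiplying over $a$ and setting $\vartheta=\prod_a\vartheta_a^{k_a}$, we obtain
\begin{equation}\label{eq:phase}
|U_i-\vartheta\,\ex(\beta i)|\leq mK\big(7D_i+480\langle D\rangle\big)\quad\text{for all }i\geq i_0.
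\end{equation}

Since $2\pi/50\leq1/4$, the bounds~\eqref{eq:clock} and~\eqref{eq:phase} give $|U_i\ex(-\xi/t_i)-\vartheta|\leq\frac14+O(mK)(D_i+\langle D\rangle)$ for $i\in I$. The positions $i<N/20$ contribute at most $1/20$ to each of $\langle\chi\rangle$ and $|\langle f_\xi\rangle|$. Hence
\begin{equation*}
|\langle f_\xi\rangle|\geq\re\big(\overline\vartheta\langle f_\xi\rangle\big)\geq\frac34\Big(\langle\chi\rangle-\frac1{20}\Big)-\frac1{20}-C_1mK\langle D\rangle
\end{equation*}
for an absolute constant $C_1$. With this choice of $C_1$ in~\eqref{eq:T}, we get $T=0$.

\emph{Step 4: $T$ is large on a long input.} Draw pairs $(a_j,\sigma_j)$ independently for $j\geq1$, with $a_j$ uniform in $[m]$ and $\EE[\sigma_j\mid a_j]=\ex(j\omega_{a_j})$. This is possible because the convex hull of the four values of $\sigma$ contains the unit circle. The sequence $(h\omega_a)_{h\geq0}$ is equidistributed in its closure, whose Haar measure is symmetric. Hence $m\,\EE c_{i,a}-\gamma_a\ex(i\omega_a)\to0$ as $i\to\infty$. The attention weights in $c_{i,a}$ are deterministic and at most $e^2/i$, so Hoeffding's inequality and the Borel--Cantelli lemma give $c_{i,a}-\EE c_{i,a}\to0$ almost surely. We can thus fix a realization with $u_{i,a}-\ex(i\omega_a)\to0$ for all $a$.

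For even $N$, form an input from the first $N$ pairs, with $b_j=1$ for $j\leq N/2$ and $b_j=0$ otherwise. Then $t_i=\min\{1,N/(2i)\}$. We have $D_i=0$ for $i\leq N/2$, and $w_{ij}^a\to1$ uniformly over $i,j>N/2$ as $N\to\infty$. Hence $\langle D\rangle\to0$. We have $\chi(t_i)=1$ for $0.7N\leq i\leq0.9N$, so $\liminf\langle\chi\rangle\geq1/5$. Finally,
\begin{equation*}
\langle f_\xi\rangle=\frac1N\sum_{i\leq N}h_\xi(i/N)\,\ex(\beta i)+o(1)
\end{equation*}
for a fixed Lipschitz function $h_\xi$. Since $\beta\neq0$, summation by parts shows that this tends to zero. We conclude that $\liminf_NT\geq\frac1K(\frac3{20}-\frac1{10})=\frac1{20K}$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:lower})]
For rotary heads, apply Proposition~\ref{prop:beat} to a maximizer $k$ in~\eqref{eq:rho}, with $K=1/\rho_n(\omega)$ and $\Xi=\frac1{100}\ZZ\cap[-K,K]$. Here $|\beta|n\leq K$ and $|\Xi|\leq201K$.

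For the other two statements, let $V\geq2$ be a power of two and use the elements of $\mathbb F_2^{\log_2V}$ as tokens. Embed a token $y$ as $W(y)=((-1)^{y\cdot\xi})_{\xi\neq0}\in\{\pm1\}^{V-1}$. For an input with token frequencies $(p_y)$, a head with zero logits computes $\langle W\rangle=\sum_yp_yW(y)$. Parseval's identity gives $\|\langle W\rangle\|_2^2=V\sum_yp_y^2-1$. It follows that
\begin{equation}\label{eq:walsh}
\|\langle W\rangle\|\geq V^{-1/2}\quad\text{if the input contains at most }V/2\text{ distinct tokens},
\end{equation}
while $\langle W\rangle=0$ if all $V$ tokens are equally frequent.

For global heads, take $V\in[2n,4n)$ and $T=(V^{-1/2}-\|\langle W\rangle\|)_+$. By~\eqref{eq:walsh}, this vanishes on $\Omega_{\leq n}$. It equals $V^{-1/2}\geq n^{-1/2}/2$ on an input that lists every token once.

For local heads, take the least $V$ with $V^{3/2}\geq2n$, so that $V\leq4n^{2/3}$. In the first layer, a window of length two with zero logits computes $o_i=(W(x_i)+W(x_{i-1}))/2$, with $o_1=W(x_1)$. The quantity $D_i=\|o_i-W(x_i)\|$ equals $1$ if $x_i\neq x_{i-1}$ and $0$ otherwise. The layer outputs $(W(x_i),D_i)$. The second layer averages over all positions and returns
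\begin{equation*}
T=\big(V^{-1/2}-\|\langle W\rangle\|-\langle D\rangle\big)_+.
\end{equation*}
An input of length at most $n$ with more than $V/2$ distinct tokens has $\langle D\rangle\geq V/(2n)\geq V^{-1/2}$. Together with~\eqref{eq:walsh}, this shows that $T$ vanishes on $\Omega_{\leq n}$. On the input consisting of one run of length $R$ of each token, we have $T\geq V^{-1/2}-1/R$. Letting $R\to\infty$ proves the claim.

For the final assertion, use the first statement if $\rho_n(\omega)\geq n^{-1/3}$ and the second otherwise.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:freq})]
\emph{Rank.} Choose $r$ frequencies that together with $1$ are linearly independent over $\mathbb Q$, and let $Q\geq1$ be an integer. Their combinations with coefficients in $\{0,\dots,Q\}$ are $(Q+1)^r$ distinct points of $\TT$. By the pigeonhole principle, there is a beat $k$ with $\|k\|\leq Q$ and $\tn{k\cdot\omega}\leq(Q+1)^{-r}$. Taking $Q=\lfloor n^{1/(r+1)}\rfloor$ gives the bound on $\rho_n(\omega)$. Taking $Q=\lfloor(100n)^{1/r}\rfloor$ gives $n\tn{k\cdot\omega}\leq1/100$, so Proposition~\ref{prop:beat} applies with $K=Q$ and $\Xi=\{0\}$.

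\emph{Generic frequencies.} Almost every $\omega$ has rank $m$, which gives the lower bound. For each $\delta>0$, the Borel--Cantelli lemma shows that almost every $\omega$ satisfies $\tn{k\cdot\omega}\geq c\|k\|^{-m-\delta}$ for some $c>0$ and all $k\neq0$. Substituting in~\eqref{eq:rho} gives $\rho_n(\omega)=O(n^{-1/(m+1+\delta)})$.

\emph{Standard frequencies.} The numbers $2\pi\omega_a$ span the field $E=\mathbb Q(b^{1/m})$, which does not contain $2\pi$. Hence $r=[E:\mathbb Q]$. The number $10000^{1/64}=10^{1/16}$ has degree $16$ by Eisenstein's criterion. The number $500000^{1/64}$ has $2$-adic valuation $5/64$, so it has degree $64$.

For the polynomial rate we use Mahler's theorem~\cite{mahler}: for each $r$ there is $c_r$ such that $|G(\pi)|\geq h^{-c_r}$ for every nonzero $G\in\ZZ[X]$ of degree at most $r$ whose coefficients are bounded by $h\geq2$. Given a beat $k$, let $l$ be an integer nearest to $k\cdot\omega$, and let $y=2\pi b\,(k\cdot\omega)$. This is a nonzero algebraic integer in $E$. Let $G(X)=\prod_\sigma(2blX-\sigma(y))$, where $\sigma$ ranges over the embeddings of $E$ in $\mathbb C$. Then $G$ is a nonzero integer polynomial with coefficients $O(\|k\|^r)$. One factor of $G(\pi)$ has modulus $2\pi b\tn{k\cdot\omega}$, and the others are $O(\|k\|)$. So $\tn{k\cdot\omega}$ is at least a constant times a fixed negative power of $\|k\|$. Thus $\rho_n(\omega)$ decays polynomially, and Theorem~\ref{thm:upper} applies.

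\emph{Prime wavelengths.} The $2^m$ subset sums of the frequencies are distinct modulo $1$, so some beat of order $1$ has $\tn{k\cdot\omega}\leq2^{-m}$. Apply Proposition~\ref{prop:beat} with $K=1$ and $\Xi=\{0\}$.

\emph{Common period.} Every beat has $\tn{k\cdot\omega}\geq1/q$.
\end{proof}

\section{Conclusions}

Sampling blocks with matched positions and phases summarizes a long text for any given causal transformer with bounded logits and Lipschitz layers. Up to logarithmic factors, no other summary does better over this class. The resulting rate separates the cost of local attention, which is $n^{-1/3}$, from the cost of rotary embeddings, which is determined by the beats among their frequencies. These are worst-case statements about a hypothesis class. Their constants are necessarily large when the logits are large, and they do not say which transformers gradient descent finds. Three questions remain open.
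\begin{enumerate}[align=left,font=\textbf,wide,labelindent=0pt]
\item[(Fixed architectures)] At fixed width and for $m\geq2$ generic frequencies, our bounds place the exponent of the gap between $1/(m+1)$ and $1/m$. What is its value? Our lower bounds also let the feedforward networks grow with $n$. What is the rate when the total number of parameters is fixed?
\item[(Growing logits)] Remark~\ref{rem:logits} excludes a uniform rate when all logits are scaled by the logarithm of the length. Is there a margin condition under which sampling gives rates for such transformers at every depth?
\item[(Trained models)] Do trained language models use beats between different rotary frequencies, and does this account for any of their failures on long contexts?
\end{enumerate}

\end{document}
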